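\documentclass[fleqn]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{conv}[equation]{Set-up}
\newtheorem{rem}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A bilinear form relating two tridiagonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka classified the pairs of Leonard systems related by a \emph{balanced bilinear form}.
We extend the classification to complex tridiagonal systems of arbitrary shape and of $q$-Racah type, $q$ not a root of unity.
Suppose that the eigenvalues of the two systems are related as they must be for Leonard systems.
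Then a balanced bilinear form exists if and only if the Drinfel'd polynomial of each system, with its strings of roots shortened by the difference of the diameters, divides that of the other.
We also settle the Krawtchouk type.
\end{abstract}

\maketitle

\section{Introduction}

Tridiagonal systems \cite{ITT} describe the irreducible modules for the Terwilliger algebra of a $Q$-polynomial distance-regular graph.
Those whose eigenspaces all have dimension one are the Leonard systems, and they account for the thin modules.

Let $\Phi$, $\Phi'$ be Leonard systems on $V$, $V'$ with diameters $d\ge d'$.
Tanaka \cite{T09} called $\Phi'$ a \emph{descendent} of $\Phi$ if some nonzero bilinear form on $V\times V'$ is \emph{balanced}, that is, diagonal on the dual eigenspaces and banded of width $d-d'$ on the eigenspaces.
He characterized and classified the descendents \cite[Theorems (5.5), (6.9)]{T09}, and applied this to subsets of graphs with minimal width and dual width \cite{T11}.
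Closely related contiguity relations in the Askey scheme were later classified by Cramp\'e, Morey, Vinet and Zaimi \cite{CMVZ}.
These results all concern Leonard systems.
Tridiagonal systems have meanwhile been classified \cite{ITaug,INT}, but we know of no work on their descendents.
The arguments of \cite{T09} rest on the fact that $V$ is a cyclic module for one of the two operators, which holds only for Leonard systems.

In this paper we allow eigenspaces of any dimension.
We work over $\C$ with the most general family, the $q$-Racah type, where $q$ is not a root of unity.
Given its eigenvalues, $\Phi$ is determined by its Drinfel'd polynomial $P$, whose roots fall into strings.
Let $P^{\circ}$ be obtained by making every string $d-d'$ terms shorter while keeping its centre.
Suppose that the eigenvalues of $\Phi$, $\Phi'$ are related as in Tanaka's classification.
Our main result, Theorem \eqref{main}, states that
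\begin{equation*}
	\Phi' \ \text{is a descendent of}\ \Phi \quad\Longleftrightarrow\quad P^{\circ}\mid P' \ \text{ and } \ P^{\prime\circ}\mid P.
\end{equation*}
A Leonard system has a single string, and then this is Tanaka's formula.
In general there is much more freedom: if no string has more than $d-d'$ terms, the condition is void.
The relation between the eigenvalues is automatic for full-rank forms with endpoint $0$, but, in contrast to the Leonard case, not for all forms.
We do not classify the descendents with unrelated eigenvalues, and among the limiting types we treat only the Krawtchouk type.

\S \ref{sec: TD} recalls what we need about tridiagonal systems, and \S \ref{sec: form} fixes the set-up.
In \S \ref{sec: loop} we identify balanced bilinear forms with certain vectors in modules for the quantum loop algebra.
\S\S \ref{sec: properties} and \ref{sec: reconstruction} give a necessary condition and a sufficient condition for their existence, and \S \ref{sec: characterization} shows that the two agree.
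\S \ref{sec: remarks} concerns the hypothesis on the eigenvalues and the Krawtchouk type (Theorem \eqref{Krawtchouk}).

\section{Tridiagonal systems}\label{sec: TD}

Let $V\ne0$ be a finite-dimensional complex vector space.
A \emph{tridiagonal system} on $V$ with \emph{diameter} $d$ (\cite{ITT}) is a sequence $\Phi=(A;A^*;\{E_i\}_{i=0}^d;\{E_i^*\}_{i=0}^d)$ such that
\begin{enumerate}
\item $A$, $A^*$ are diagonalizable, with primitive idempotents $E_i$, $E_i^*$, respectively;
\item $E_i^*AE_j^*=E_iA^*E_j=0$ if $|i-j|>1$;
\item no subspace other than $0$ and $V$ is invariant under both $A$ and $A^*$.
\end{enumerate}
Let $\theta_i$, $\theta_i^*$ be the eigenvalues belonging to $E_i$, $E_i^*$.
Put
\begin{equation}\label{zeta}
	\tau_i=\prod_{j=0}^{i-1}(\lambda-\theta_j), \quad \zeta_i=\mathrm{trace}\bigl(E_0^*\tau_i(A)\bigr)\prod_{j=1}^i(\theta_0^*-\theta_j^*) \quad (0\le i\le d).
\end{equation}
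By \cite[Theorems 1.3, 1.6]{NT}, $E_0$ and $E_0^*$ have rank one, and the $\theta_i,\theta_i^*,\zeta_i$ determine $\Phi$ up to isomorphism.
In particular, $\Phi$ is isomorphic to its transpose on the dual space of $V$.

Fix $q\in\C^{\times}$, not a root of unity, and a value of $\log q$.
We say that $\Phi$ has \emph{type} $(a,a^*)$ if
\begin{equation}\label{type}
	\theta_i=aq^{i-d/2}+a^{-1}q^{d/2-i}, \quad \theta_i^*=a^*q^{i-d/2}+a^{*-1}q^{d/2-i} \quad (0\le i\le d).
\end{equation}
Up to affine transformations of $A$ and $A^*$, these are the systems of $q$-Racah type.
The \emph{Drinfel'd polynomial} of $\Phi$ (\cite{ITdrin,ITaug}), normalized to be monic, is
\begin{equation}\label{Drinfeld}
	P=\sum_{i=0}^d\frac{(-1)^i\zeta_i}{\prod_{j=1}^i(q^{j/2}-q^{-j/2})^2}\prod_{j=0}^{d-i-1}\Bigl(\lambda-\frac{aa^*}{q^j}-\frac{q^j}{aa^*}\Bigr).
\end{equation}
Call a monic polynomial of degree $n$ \emph{regular} for $(a,a^*)$ if $a^2q^j\ne1\ne a^{*2}q^j$ for all integers $|j|<n$, and it does not vanish at $t+t^{-1}$ for $t=aa^*$ or $t=a/a^*$.
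Monic divisors of a regular polynomial are regular.

We shall index roots by the additive group $\Omega=\C/\{x:q^x=1\}$.
For $x,y\in\Omega$, write $x\le y$ if $y-x$ is a nonnegative integer.
A \emph{string} is a set $I=[\alpha,\beta]=\{\alpha,\alpha+1,\dots,\beta\}\subseteq\Omega$, where $[\alpha,\alpha-1]=\emptyset$.
We put
\begin{equation*}
	P_I=\prod_{y\in I}(\lambda-q^y-q^{-y}).
\end{equation*}
Two strings are \emph{in general position} if one contains the other or their union is not a string.
A family of strings is \emph{strongly in general position} if its members are pairwise in general position, and remain so when any of them are replaced by their negatives.

\begin{thm}[Ito and Terwilliger \cite{ITaug}; see also \cite{ITons}]\label{IT}
The map $\Phi\mapsto P$ is a bijection from the isomorphism classes of tridiagonal systems of type $(a,a^*)$ to the polynomials which are regular for $(a,a^*)$.
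We have $P=\prod_IP_I$ for a family of nonempty strings strongly in general position, unique up to signs, and $\dim V=\prod_I(|I|+1)$.
\end{thm}

\noindent
We call these $I$ the \emph{strings of} $\Phi$.

\section{A balanced bilinear form}\label{sec: form}

Let $\Phi'$ be a second tridiagonal system, with diameter $1\le d'\le d$.
Objects attached to $\Phi'$ carry a prime.
Put $m=d-d'$ and let $\rho$ be an integer with $0\le\rho\le m$.
As in \cite{T09}, a nonzero bilinear form $(\cdot|\cdot):V\times V'\rightarrow\C$ is $\rho$-\emph{balanced} if
\begin{itemize}
\item[(B1)] $(E_i^*V|E_j^{*\prime}V')=0$ unless $i-j=\rho$;
\item[(B2)] $(E_iV|E_j'V')=0$ unless $0\le i-j\le m$.
\end{itemize}
If there is such a form, then $\rho$ is its \emph{endpoint} and $\Phi'$ is a $\rho$-\emph{descendent} of $\Phi$.
Affine transformations do not affect these notions.
Until \S \ref{sec: remarks} we consider the following situation.

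\begin{conv}\label{setup}
$\Phi$ has type $(a,a^*)$ and $\Phi'$ has type $(a,a^{*\prime})$, where $a^{*\prime}=a^*q^w$ and $w=\rho-m/2$.
\end{conv}

In the notation of \cite{T09} we have $s=a^2q^{-d-1}$ and $s^*=a^{*2}q^{-d-1}$.
Thus \eqref{setup} says that $s'=sq^m$ and $s^{*\prime}=s^*q^{2\rho}$, which is necessary for Leonard systems by \cite[Theorem (6.9)]{T09}.

A string $I=[\alpha,\beta]$ is \emph{long} if $|I|>m$.
We put $I^{\circ}=[\alpha+m/2,\beta-m/2]$ if $I$ is long, and $I^{\circ}=\emptyset$ otherwise.
Define
\begin{equation}
	P^{\circ}=\prod_IP_{I^{\circ}},
\end{equation}
where $I$ runs over the strings of $\Phi$.
Define $P^{\prime\circ}$ likewise, with the same $m$.

\section{Balanced bilinear forms and the quantum loop algebra}\label{sec: loop}

In this section, we realize $\Phi$ and $\Phi'$ at the two ends of a single tensor product.
The polynomial model for one factor is due to Rosengren \cite{R}.
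The operators $A$, $A^*$ below come from the coideal embedding of the $q$-Onsager algebra \cite{BB}; see \cite{BC} for the case of two factors.

For a string $I=[\alpha,\beta]$ with $n$ elements, let $M(I)=M[\alpha,\beta]$ be the space of polynomials in $\xi$ of degree at most $n$, with the operators $(Kf)(\xi)=q^{n/2}f(\xi/q)$ and
\begin{align*}
	R^+&=q^{-\alpha}\xi(q^{-n/2}-K), & L^+&=q^{\alpha}\xi^{-1}(q^{n/2}-K), \\
	R^-&=\xi(q^{n/2}-K^{-1}), & L^-&=\xi^{-1}(q^{-n/2}-K^{-1}).
\end{align*}
On tensor products, $K$ acts as $K\otimes K$, and $R^{\pm}$ as $R^{\pm}\otimes K^{\pm1}+1\otimes R^{\pm}$; likewise $L^{\pm}$.
Up to constant factors, $K,L^+,R^+,R^-,L^-$ are the generators $K_1,e_1^+,e_1^-K_1,e_0^+,e_0^-K_0$ of $U_{q^{1/2}}(\widehat{\mathfrak{sl}}_2)$, and $M(I)$ is an evaluation module.

We use two results of Chari and Pressley \cite[\S\S 4.8, 4.9]{CP}.
First,
\begin{equation}\label{commute}
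	M(I)\otimes M(J)\cong M(J)\otimes M(I) \quad \text{if $I,J$ are in general position}.
\end{equation}
Secondly, if $\alpha<\alpha'\le\beta+1\le\beta'$ then there is an exact sequence
\begin{multline}\label{exact}
	0\rightarrow M[\alpha,\alpha'-2]\otimes M[\beta+2,\beta']\rightarrow M[\alpha,\beta]\otimes M[\alpha',\beta'] \\
	\rightarrow M[\alpha,\beta']\otimes M[\alpha',\beta]\rightarrow0,
\end{multline}
and reversing the middle product interchanges the submodule and the quotient.
In particular,
\begin{equation}\label{split}
	M[\alpha,\beta]\hookrightarrow M[y+1,\beta]\otimes M[\alpha,y] \quad (\alpha-1\le y\le\beta).
\end{equation}

By a \emph{product} we mean a module $N=M(I_1)\otimes\dots\otimes M(I_r)$.
Its \emph{roots} are the elements of the $I_s$, its \emph{length} is $\ell=\sum|I_s|$, and $P_N=\prod P_{I_s}$.
For $t\ne0$ the operator $tK^{\pm1}+R^{\pm}$ is block triangular on the eigenspaces of $K$, with distinct scalars on the diagonal, so it is diagonalizable.
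For $t'=tq^{\pm(k-\ell/2)}$ with $k\in\Z$, let $F^{\pm}[t,t']=F^{\pm}[t,t']N$ be the sum of its eigenspaces for the eigenvalues $t',t'q^{\pm1},t'q^{\pm2},\dots$.
We call $k$ the \emph{order} of this subspace.
The subspace is $N$ if $k\le0$ and is $0$ if $k>\ell$.
It is preserved by homomorphisms and is an exact functor of $N$.
For fixed $k$ it has constant dimension and depends algebraically on $t$ and the $q^{\min I_s}$.

\begin{lem}\label{F}
The following hold:
\begin{enumerate}
\item In $M[\alpha,\beta]$, the subspace $F^+[t,t']$ (resp.\ $F^-[t,t']$) of order $k$ consists of the polynomials vanishing at $tq^{\alpha+i}$ (resp.\ $tq^{-i}$) for $0\le i<k$.
\item $F^{\pm}[t,t'](X\otimes Y)=\sum_rF^{\pm}[t,r]X\otimes F^{\pm}[r,t']Y$.
\item $F^{\pm}[t,t']\subseteq F^{\pm}[tq^{\pm1},t']$ and $KF^{\pm}[t,t']=F^{\pm}[tq,t'q]$.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvectors in (i) are $\xi^{n-k}\prod_{i<k}(\xi-tq^{\alpha+i})$ and $\xi^{n-k}\prod_{i<k}(\xi-tq^{-i})$.
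This gives (i), and (iii) for one factor.
If $x\in X$ is an eigenvector with eigenvalue $r$, then $tK^{\pm1}+R^{\pm}$ acts on $x\otimes Y$ as $1\otimes(rK^{\pm1}+R^{\pm})$.
Hence (iii) for $Y$ implies (ii).
In turn, (ii) carries (iii) from $X$ and $Y$ to $X\otimes Y$.
\end{proof}

Put $A_t^{\pm}=(t+t^{-1})K^{\pm1}+R^{\pm}+L^{\pm}$, and let $A=A_a^+$, $A^*=A_{a^*}^-$.
We define four decreasing flags, indexed by $j\in\ell/2+\Z$:
\begin{align*}
	F_1(j)&=F^+[a,aq^j], & F_2(j)&=F^+[a^{-1},a^{-1}q^j], \\
	F_3(j)&=F^-[a^{*-1},a^{*-1}q^{-j}], & F_4(j)&=F^-[a^*,a^*q^{-j}].
\end{align*}

\begin{prop}\label{model}
Let $X$ be a product of length $\ell$, with $P_X$ regular for $(a,a^*)$.
\begin{enumerate}
\item $A$, $A^*$ are diagonalizable on $X$, with the eigenvalues \eqref{type} for diameter $\ell$.
We have $F_1(i-\ell/2)=\sum_{h\ge i}E_hX$ and $F_2(\ell/2-i)=\sum_{h\le i}E_hX$.
The same holds for $F_3$, $F_4$ and the $E_h^*$, and for this it suffices that the $\theta_h^*$ be distinct.
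\item $A$ and $A^*$ map $F_{\nu}(j)$ into $F_{\nu}(j-1)$ for every $\nu$.
\item $X=F_{\mu}(j)\oplus F_{\nu}(1-j)$ if $\mu\ne\nu$.
\item If the strings of $X$ are strongly in general position, then $A$, $A^*$ give a tridiagonal system on $X$ with Drinfel'd polynomial $P_X$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) and (ii) we treat $A$; for $A^*$ replace $q$ by $q^{-1}$.

(i):
As the $\theta_i$ are distinct, it is enough to show that $A_t^+-r-r^{-1}$ maps $F^+[t,r]$ into $F^+[t,rq]$.
On $M[\alpha,\beta]$ this follows from \eqref{F}(i) and
\begin{equation*}
	u\xi A_t^+f=(q^{-n/2}\xi^2+q^{n/2}u^2)f-(\xi-tu)(\xi-u/t)Kf \quad (u=q^{\alpha}).
\end{equation*}
It passes to tensor products by \eqref{F}(ii), (iii), since $A_t^+$ acts there as $1\otimes A_r^++(A_t^+-r-r^{-1})\otimes K$ for any $r$.

(ii):
Each of $K,R^+,L^+$ maps $F^-[t,r]$ into $F^-[t,rq]$.
This is clear for one factor, and passes to tensor products in the same way.

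(iii):
By (i) we need only show that $F^+[t,tq^j]$ and $F^-[c,cq^{j-1}]$ are complementary if $c/t\ne q^y$ for every root $y$.
On $M(I)$ they prescribe $|I|+1$ distinct zeros in all, unless one is $0$ and the other is everything.
If the claim holds on $X$, then $X$ is the direct sum of the $U_i=F^+[t,tq^i]\cap F^-[c,cq^i]$.
On $X\otimes Y$ the two subspaces are then $\bigoplus U_i\otimes F^+[tq^i,tq^j]$ and $\bigoplus U_i\otimes F^-[cq^i,cq^{j-1}]$, so induction applies.

(iv):
Let $Q_X$ be the polynomial given by \eqref{zeta} and \eqref{Drinfeld} on $X$.
We first show that $Q_X=P_X$ for arbitrary strings.
By continuity we may take $a,a^*$ generic.
Passing to a submodule of the same length does not change $Q_X$, so by \eqref{split} we may assume that the strings are $\{y_1\},\dots,\{y_{\ell}\}$.
Then $Q_X$ is symmetric in the $y_s$, by \eqref{commute} and continuity.
By the formula for $A_t^{\pm}$ on tensor products, each $E_i$ (resp.\ $E_i^*$) is a sum of tensor products of primitive idempotents of operators $A_r^+$ (resp.\ $A_r^-$), with $r$ independent of the $y_s$.
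On the plane $M(\{y\})$, the eigenvalues of $A_r^{\pm}$ do not involve $y$, and $\mathrm{trace}(A_r^+A_{r'}^-)$ is affine in $q^y+q^{-y}$.
Hence $Q_X$ is affine in each $q^{y_s}+q^{-y_s}$, and so is a linear function of $P_X$.

The $P_I$ with $|I|=\ell$ span the polynomials of degree at most $\ell$: for generic $\alpha$, the values of $P_{[\alpha+i+1,\alpha+i+\ell]}$ at $q^{\alpha+j}+q^{-\alpha-j}$ $(0\le i,j\le\ell)$ form an invertible triangular matrix.
So it suffices to consider $X=M[\alpha,\beta]$.
Applying $A$, $A^*$ to the polynomials spanning the $F_1(j)\cap F_4(-j)$, we find $\zeta_i=\varphi_1\cdots\varphi_i$, where
\begin{equation}\label{varphi}
	\varphi_i=(aa^*)^{-1}(1-q^{-i})(1-q^{\ell-i+1})(1-aa^*q^{i-1+\alpha})(1-aa^*q^{i-1-\beta}).
\end{equation}
Now $Q_X=P_X$ is the $q$-Pfaff--Saalsch\"utz summation.

Finally, consider the composition factor of $X$ under $A,A^*$ on which the rank one idempotent $E_0^*$ is nonzero.
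By (iii), $E_0^*E_0E_0^*$ and $E_0^*E_{\ell}E_0^*$ are nonzero.
So by (i) and (ii) this factor is a tridiagonal system with diameter $\ell$ and Drinfel'd polynomial $P_X$.
By \eqref{IT} it has the same dimension as $X$.
\end{proof}

For a product $N$ whose length is congruent to $m$ modulo $2$, put
\begin{equation}
	C(N)=F_1(-m/2)\cap F_2(-m/2)\cap F_3(w)\cap F_4(-w).
\end{equation}
This is a left exact functor of $N$.
It is analogous to the space of level $m$ vertex operators described in \cite{DJO}.

Let $\kappa=m/2+1$.
The \emph{mirror image} of $N=M(I_1)\otimes\dots\otimes M(I_r)$ is
\begin{equation*}
	\ol N=M(\kappa-I_r)\otimes\dots\otimes M(\kappa-I_1).
\end{equation*}
We identify $N$ with $\ol N$ as vector spaces, by reversing the factors and applying $f(\xi)\mapsto\xi^nf(q^{1-n/2}/\xi)$ to each.
By \eqref{F}, this takes $F^+[t,t']$ to $F^+[q^{-m/2}/t',q^{-m/2}/t]$ and $F^-[t,t']$ to $F^-[1/t',1/t]$.
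Hence
\begin{equation}\label{mirror}
	C(N)=C(\ol N), \ \text{with $a^*$ and $a^{*\prime}$ interchanged on the right}.
\end{equation}
Moreover, let $F_{\nu}'$ be the flags of $\ol W$ for $(a,a^{*\prime})$.
Then on $X\otimes W$ we have
\begin{equation}\label{two ends}
	F_{\mu}(i)=\sum_jF_{\mu}(j)X\otimes F_{\nu}'(i-j)\ol W
\end{equation}
for $(\mu,\nu,i)=(1,2,-m/2)$, $(2,1,-m/2)$, $(3,4,w)$, $(4,3,-w)$.
So $C(X\otimes W)$ depends only on the flags of $X$ and $\ol W$, and \eqref{IT} and \eqref{model} yield:

\begin{lem}\label{signs}
Suppose that $P_X$ is regular for $(a,a^*)$ and the strings of $X$ are strongly in general position.
Then reordering these strings or changing their signs does not alter $\dim C(X\otimes W)$.
The same holds with $\ol W$, $a^{*\prime}$ in place of $X$, $a^*$. \qed
\end{lem}

\begin{prop}\label{dictionary}
With reference to \eqref{setup}, let $X$ and $\ol W$ have the strings of $\Phi$ and $\Phi'$, respectively.
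Then the $\rho$-balanced forms correspond to the nonzero vectors of $C(X\otimes W)$.
\end{prop}

\begin{proof}
By \eqref{model}(iv), the dual spaces of $V$, $V'$ are isomorphic to $X$, $\ol W$ as tridiagonal systems.
By \eqref{two ends} and \eqref{model}(i), the four subspaces defining $C(X\otimes W)$ express the conditions $i-j\ge0$, $i-j\le m$ of (B2) and $i-j\ge\rho$, $i-j\le\rho$ of (B1).
\end{proof}

\section{Properties of a balanced bilinear form}\label{sec: properties}

The aim of this section is to show that $C(X\otimes W)\ne0$ forces a divisibility.
We begin with a version of Nomura's refined split decomposition \cite{N} which does not require irreducibility.

\begin{lem}\label{three flags}
Let $B$ act on $X=X_0\oplus\dots\oplus X_n$ by distinct scalars $b_0,\dots,b_n$.
Let $X=G^0\supseteq\dots\supseteq G^{n+1}=0$ satisfy $BG^{k+1}\subseteq G^k$, and let each $G^k$ be complementary to both $\sum_{i<k}X_i$ and $\sum_{i>n-k}X_i$.
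Then $(X,B,G)$ is a direct sum of triples of the following form: the space of functions on $\{b_r,\dots,b_{n-r}\}$, multiplication by the variable, and the flag whose $k$th term consists of the polynomials of degree at most $n-r-k$.
\end{lem}

\begin{proof}
Let $0\ne v\in G^n$.
Its component in $X_0$ is nonzero, so for $j\le n$ the vector $\prod_{i>n-j}(B-b_i)v$ is a nonzero element of $\sum_{i\le n-j}X_i$.
Hence $B^jv\notin G^{n-j+1}$.
It follows that $U=\C[B]G^n$ is the direct sum of the $B^jG^n$ $(0\le j\le n)$, and that $U\cap G^k=\bigoplus_{j\le n-k}B^jG^n$.
Thus $U$ is a sum of triples with $r=0$, and it contains $X_0$ and $X_n$.

Let $U'=\{x:\C[B]x\subseteq G^1\}$.
Then $U\cap U'=0$, and $U'$ has codimension at most $(n+1)\dim X_0=\dim U$, so $X=U\oplus U'$.
If $x\in G^k$ has component $u$ in $U$, then $B^ju\in G^1$ for all $j<k$, whence $u\in G^k$.
So the flag splits as well.
We finish by induction, applied to $U'\subseteq X_1+\dots+X_{n-1}$.
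\end{proof}

We now let $a^*$ vary, keeping $a$, $w$ and the strings fixed.
Call $f\in C(N)$ \emph{stable} if, for each $\nu\in\{1,2\}$, it extends to a continuous function $f_{\nu}$ of $a^*$, defined near the given value, with values in $F_{\nu}(-m/2)\cap F_3(w)\cap F_4(-w)$.
Homomorphisms send stable vectors to stable vectors.
Call the pair $X,W$ \emph{regular} if $P_X$ is regular for $(a,a^*)$ and $P_{\ol W}$ is regular for $(a,a^{*\prime})$.

\begin{lem}\label{stable}
If $X,W$ is regular, then every vector of $C(X\otimes W)$ is stable.
\end{lem}

\begin{proof}
Regularity is an open condition.
So it suffices to show that the triple intersection has the same dimension at all regular values of $a^*$.
Take $\nu=1$, say.
By \eqref{model} we may apply \eqref{three flags} to $A^*,F_1$ on $X$ and to $A^{*\prime},F_2'$ on $\ol W$.
The sizes of the summands do not depend on $a^*$.

The tensor product of summands of dimensions $n+1$ and $n'+1$ is the space of functions on a grid in $\C^2$.
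By \eqref{two ends}, its part in $F_3(w)\cap F_4(-w)$ consists of the functions supported on $\delta$ distinct points of the diagonal, where $\delta$ depends only on $n,n',w$.
Its part in $F_1(-m/2)$ consists of the polynomials of total degree at most $(n+n'+m)/2$.
Give each coordinate the Lagrange weights $\prod_{j\ne i}(b_i-b_j)^{-1}$.
Then the latter space is the orthogonal complement of the polynomials of total degree less than $e=\max\{0,(n+n'-m)/2\}$.
On $\delta$ collinear points these impose exactly $\min\{\delta,e\}$ conditions, whatever the value of $a^*$.
\end{proof}

The next lemma is the key step.
In its proof a long string absorbs the other roots one at a time.

\begin{lem}\label{vanishing}
Let $N=M[\alpha,\beta]\otimes Y_1\otimes Y_2$ have length $m+2k$, where $[\alpha,\beta]$ is long and $a^2q^i\ne1$ for $|i|<k$.
Let $j$ be an integer with $0\le j\le\beta-\alpha-m$.
Suppose that neither $\beta+1$ nor $1-\alpha$ is a root of $Y_1$, and that neither $\beta+1$ nor $1-\alpha-j$ is a root of $Y_2$.
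Then $C(N)$ has no nonzero stable vector.
\end{lem}

\begin{proof}
Suppose that there is one.
By \eqref{split} we may assume that each string of $Y_1$, $Y_2$ has one element.
A \emph{state} consists of a product $M[\gamma,\beta]\otimes Y$ of length $m+2k$, integers $n_1,n_2\ge0$, and continuous functions
\begin{equation*}
	f_{\nu}\in F^+[a_{\nu},a_{\nu}q^{-n_{\nu}-m/2}]\cap F_3(w)\cap F_4(-w) \quad (\nu=1,2)
\end{equation*}
of $a^*$ which are equal and nonzero at the given value.
Here $a_1=aq^{n_1}$ and $a_2=a^{-1}q^{n_2}$, so the first subspace has order $k-n_{\nu}$.
We start from a state on $N$ with $n_1=n_2=0$.
While $n_1,n_2<k$, we have $a_1\ne a_2$ and can make two kinds of step.

An \emph{idle step} increases $n_1$ by one and changes nothing else.
This is allowed by \eqref{F}(iii).

An \emph{absorbing step} removes the first factor $M(\{y\})$ of $Y$.
It requires
\begin{equation}\label{nonresonant}
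	y\ne\beta+1, \quad y\ne1-\gamma-n_1-n_2.
\end{equation}
Let $n=\beta-\gamma+1$.
For $g(\xi,\eta)\in M[\gamma,\beta]\otimes M(\{y\})$ put
\begin{equation*}
	g_+(\xi)=g(\xi,q^{y-\gamma-n/2}\xi), \quad g_-(\xi)=g(\xi,q^{n/2}\xi).
\end{equation*}
For $\{\mu,\nu\}=\{1,2\}$, let $p_{\nu}$ be the quadratic polynomial with leading coefficient $q^{1+y-\gamma}$, constant term $1$, and a zero at $a_{\mu}q^{\gamma-1}$.
Define
\begin{equation*}
	\psi_{\nu}g=\xi^{-1}\bigl((\xi-a^*)(\xi-a^{*-1})g_+(q\xi)-p_{\nu}(\xi)g_-(\xi)\bigr).
\end{equation*}
The terms of degrees $0$ and $n+3$ in the bracket cancel, so $\psi_{\nu}g\in M[\gamma-1,\beta]$.

Suppose that $g$ lies in a subspace $F^{\pm}[t,r]$ of order $h\ge1$.
Consider the $h$ points listed in \eqref{F}(i) for $M[\gamma,\beta]$.
By \eqref{F}(ii), $g_{\pm}$ vanishes at all of them and $g_{\mp}$ at all but the last.
Hence $\psi_{\nu}g$ vanishes at the corresponding points for $M[\gamma-1,\beta]$ with $1\le i<h$.
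By the choice of the two quadratics it also vanishes at the point with $i=0$, if the subspace is $F^-[a^{*\pm1},r]$ or $F^+[a_{\mu},r]$.
Thus $\psi_{\nu}$ preserves these three subspaces and maps $F^+[a_{\nu},r]$ into $F^+[a_{\nu}q,r]$, for every $r$.
By \eqref{F}(ii) the same is true of $\psi_{\nu}\otimes1$.

If $p_1=p_2$, then the product of their zeros is $q^{\gamma-y-1}=a_1a_2q^{2\gamma-2}$, contrary to \eqref{nonresonant}.
So $\psi_1g=\psi_2g=0$ implies $g_-=g_+=0$.
Since $g$ has degree at most one in $\eta$ and $y\ne\beta+1$, it implies $g=0$.
Therefore one of the maps $\psi_{\nu}\otimes1$ yields a new state, in which $\gamma$ has decreased by one and $n_{\nu}$ has increased by one.

Now absorb $Y_1$, make $j$ idle steps, absorb $Y_2$, and make $\beta-\alpha-m-j$ idle steps.
This is $2k-1$ steps in all.
The quantity $1-\gamma-n_1-n_2$ is $1-\alpha$ minus the number of idle steps made, so \eqref{nonresonant} holds whenever it is needed.
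We stop as soon as one of $n_1,n_2$ reaches $k$.
Let $n_{\nu}<k$ be the other one.
The remaining product $Y$ has length less than $k-n_{\nu}$, so by \eqref{F}(ii) the $Y$-valued polynomial $f_{\nu}(\xi)$ vanishes at $\xi=a_{\nu}q^{\gamma}$.

For generic $a^*$, \eqref{two ends} and \eqref{model}(i) give $f_{\nu}=\sum_iz_i(\xi)\otimes v_i$.
Here the $v_i$ lie in distinct eigenspaces of $A^{*\prime}$ on $\ol Y$, and all zeros of the $z_i$ lie in $a^{*\pm1}q^{\Z}$.
Then $z_i(a_{\nu}q^{\gamma})\ne0$, so every $v_i$ is zero.
By continuity $f_{\nu}$ vanishes at the given $a^*$ as well, a contradiction.
\end{proof}

Call a string $[\alpha,\beta]$ \emph{positive} unless $\alpha+\beta$ is a negative integer.
For a coset $\Lambda$ of $\Z$ in $\Omega$, every string in $\Lambda\cup-\Lambda$ is, up to sign, a unique positive string in $\Lambda$.
Comparing endpoints, we see that for nonempty strings $I\subseteq H$,
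\begin{equation}\label{positive}
	\text{if $I$ is positive and $H$ is not, then $I\subsetneq-H$}.
\end{equation}

\begin{prop}\label{necessity}
Let $X,W$ be regular, with the strings of $X$ strongly in general position.
If $C(X\otimes W)\ne0$, then $\prod_IP_{I^{\circ}}$ divides $P_{\ol W}$, where $I$ runs over the strings of $X$.
\end{prop}

\begin{proof}
Different sets $\Lambda\cup-\Lambda$ contribute coprime factors, so we fix a coset $\Lambda$ and put $\Lambda'=\Lambda+m/2$.
By \eqref{signs} we may assume that the long strings of $X$ in $\Lambda\cup-\Lambda$ are positive strings $I_s=[\alpha_s,\beta_s]\subseteq\Lambda$ $(1\le s\le r)$.
Number them so that $\alpha_1\le\dots\le\alpha_r$, with the longer string first in case of a tie.
Let $X_t$ be $X$ with the factors $M(I_1),\dots,M(I_t)$ deleted, and let
\begin{equation*}
	Z_t=M[\alpha_t,\alpha_t+m-1]\otimes\dots\otimes M[\alpha_1,\alpha_1+m-1].
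\end{equation*}
It suffices to construct products $W_0=W,W_1,\dots,W_r$ such that
\begin{equation}\label{induction}
	C(X_t\otimes Z_t\otimes W_t)\ne0, \quad P_{I_t^{\circ}}P_{\ol{W_t}}\mid P_{\ol{W_{t-1}}}.
\end{equation}
The pairs $X_t\otimes Z_t,W_t$ are then regular.
So \eqref{stable} applies to them, and the condition on $a$ in \eqref{vanishing} holds, because $k$ is at most the greater of the two lengths.
Suppose that $W_{t-1}$ is given.
Write $I=I_t=[\alpha,\beta]$ and $Y=X_t\otimes Z_{t-1}$.

\smallskip
\emph{Step 1: the strings on the left.}
By \eqref{positive} and the numbering, no string of $X_t$, taken with either sign, properly contains $I$.
If both $H$ and $-H$ had an element greater than $\beta$, then $H$ would contain $[-\beta-1,\beta+1]\supsetneq I$.
So by \eqref{signs} we may assume that $X_{t-1}=X_t\otimes M(I)$ and that $X_t$ has no root greater than $\beta$.
Then $X_t$ commutes with $M[\alpha,\gamma]$ for every $\gamma\ge\beta$, by \eqref{commute}.
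The roots of $Z_{t-1}$ are at most $\alpha+m-1$.

Any other string of $X$ which, with some sign, contains $1-\alpha$ must properly contain $-I$, by general position.
This is impossible for the strings of $X_t$.
For $I_s$ it gives $\alpha_s+m-1\le-\beta+m-1<1-\alpha$.
Hence $Y$ has no root greater than $\beta$, and $1-\alpha$ is not a root of $Y$.

\smallskip
\emph{Step 2: the strings on the right.}
Among the products $U$ with $P_{\ol U}\mid P_{\ol{W_{t-1}}}$ and $C(X_{t-1}\otimes Z_{t-1}\otimes U)\ne0$, take one of least dimension.
Its strings are pairwise in general position.
Otherwise \eqref{commute} would make an offending pair adjacent, and by left exactness we could pass to the submodule or the quotient in \eqref{exact}.
So the factors of $U$ commute.
By \eqref{signs}, applied to the last factor alone, changing the sign of one string of $\ol U$ gives another such product of least dimension.
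Therefore $U=\bigotimes_{J\in\mathcal J}M(J+\kappa)$, where the family $\mathcal J$ is strongly in general position, and we may choose its signs and its order freely.

\smallskip
\emph{Step 3: a string containing $I^{\circ}$.}
Choose the signs so that the members of $\mathcal J$ in $\Lambda'\cup-\Lambda'$ are $-J_1,-J_2,\dots$, with each $J_i$ positive and in $\Lambda'$.
Apply \eqref{vanishing} to $M(I)\otimes Y\otimes U$ with every possible $j$.
We find that either some $-J_i$ contains $\beta-m/2$, or the $J_i$ cover $I^{\circ}$.
In the first case $J_i\supseteq[m/2-\beta,\beta-m/2]\supseteq I^{\circ}$, by positivity.
In the second case some $J_i$ contains $I^{\circ}$, by general position.

Let $J=[\alpha',\beta']$ be a longest $J_i$ containing $I^{\circ}$.
By \eqref{positive}, no member of $\mathcal J$, with either sign, properly contains $J$.
By general position and the positivity of $J$, no member contains $\pm(\beta'+1)$.
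Thus, for any choice of signs, $\kappa\pm(\beta'+1)$ are not roots of $U$.

\smallskip
\emph{Step 4: cancellation.}
Now arrange that $U$ begins with $M(J+\kappa)$, and put $\gamma=\beta'+\kappa\ge\beta+1$.
By \eqref{split}, $U$ embeds in a product $M[\alpha+m+1,\gamma]\otimes U'$ with the same roots.
Any string starting at or after $\alpha+m+1$ commutes with $Z_{t-1}$.
So we obtain a nonzero stable vector in
\begin{equation*}
	X_t\otimes M[\alpha,\beta]\otimes M[\alpha+m+1,\gamma]\otimes Z_{t-1}\otimes U'.
\end{equation*}
Apply \eqref{exact} to the second and third factors.
The quotient is isomorphic to
\begin{equation*}
	M[\alpha,\gamma]\otimes Y\otimes\bigl(M[\alpha+m+1,\beta]\otimes U'\bigr).
\end{equation*}
For $j=\gamma-\alpha-m$, the elements $\gamma+1$ and $1-\alpha-j$ are $\kappa\pm(\beta'+1)$.
By Steps 1 and 3 and \eqref{vanishing}, our vector therefore maps to zero.
So it lies in the submodule, which is isomorphic to $X_t\otimes Z_t\otimes W_t$ with $W_t=M[\beta+2,\gamma]\otimes U'$.
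The roots of $W_t$ are those of $U$ with $[\alpha+m+1,\beta+1]=I^{\circ}+\kappa$ removed.
This proves \eqref{induction}.
\end{proof}

\section{Construction of a balanced bilinear form}\label{sec: reconstruction}

In this section $a$, $a^*$ are arbitrary nonzero scalars.
Once the sizes of the strings are fixed, $C(N)\ne0$ is a Zariski closed condition on $a$, $a^*$ and the $q^{\min I_s}$.
So it need only be verified at generic points, by which we mean points outside a countable union of proper subvarieties.
The translation in the next proof is modelled on the boundary quantum Knizhnik--Zamolodchikov equations \cite{Ch}.

\begin{prop}\label{short}
Suppose that no string of $N=M(I_1)\otimes\dots\otimes M(I_r)$ is long, and that $\sum_s\pm|I_s|=m$ for some choice of signs.
Then $C(N)\ne0$.
\end{prop}

\begin{proof}
We discard empty strings and use induction on $r$.
If all signs are $+$, then $F_1(-m/2)=F_2(-m/2)=N$ and $\dim F_3(w)+\dim F_4(-w)>\dim N$, so we are done.

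Otherwise, since generic strings commute, we may assume that $I_1$, $I_2$ carry opposite signs and that $|I_1|\ge|I_2|$.
Put $\delta=\max I_2-\max I_1$.
If $\delta=1$, then by \eqref{exact} $M(I_1)\otimes M(I_2)$ has a submodule $M(H)$ with $|H|=|I_1|-|I_2|$.
Hence $C(N)\ne0$ in this case, by induction.

Suppose that $C(N)\ne0$ on the hypersurface $\delta=1-i(m+2)$, where $i\ge0$, and take a generic point of it.
By \eqref{signs} we may replace the first string $I_1$ by $-I_1$.
By \eqref{commute} we may move it to the right end.
By \eqref{signs} we may replace it there by $2\kappa+I_1=I_1+m+2$.
Since $|I_1|\le m$, this string starts at or after $\max I_2+2$, so by \eqref{commute} we may move it back to the front.
Thus $C(N)\ne0$ on the hypersurface $\delta=1-(i+1)(m+2)$.
As $q$ is not a root of unity, these hypersurfaces are distinct, and their union is Zariski dense.
\end{proof}

Call strings $[\alpha,\beta]$ and $[\alpha',\beta']$ \emph{close} if both $\alpha'-\alpha$ and $\beta'-\beta$ belong to the string $[-m/2,m/2]$.
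Say that the strings of $\Phi$, $\Phi'$ \emph{match} if, for suitable signs, there are disjoint pairs $(I,J)$ of close strings, with $I$ from $\Phi$ and $J$ from $\Phi'$, which include every long string of either system.

\begin{prop}\label{sufficiency}
With reference to \eqref{setup}, if the strings of $\Phi$, $\Phi'$ match, then $\Phi'$ is a $\rho$-descendent of $\Phi$.
\end{prop}

\begin{proof}
By \eqref{dictionary} we must show that $C(N)\ne0$ for $N=\bigotimes_IM(I)\otimes\bigotimes_JM(J+\kappa)$.
We may assume that each pair contains a long string.
Translate each pair, and each unpaired string, by an independent generic amount; it suffices to treat the resulting product.
By \eqref{commute} we can then place each paired $M(J+\kappa)$ immediately after its partner $M(I)$.

Write $I=[\alpha,\beta]$ and $J+\kappa=[\alpha',\beta']$.
Then $\alpha'-\alpha$ and $\beta'-\beta$ lie in $[1,m+1]$, and $\alpha'\le\beta+1$ because $I$ or $J$ is long.
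By \eqref{exact}, $M(I)\otimes M(J+\kappa)$ contains $M[\alpha,\alpha'-2]\otimes M[\beta+2,\beta']$.
Neither of these two strings is long, and the first size minus the second is $|I|-|J|$.
Since $\sum|I|-\sum|J|=m$, we obtain a submodule of $N$ to which \eqref{short} applies.
\end{proof}

\section{Characterization in terms of Drinfel'd polynomials}\label{sec: characterization}

It remains to compare the two conditions.
They resemble the erosion and bottleneck distances between persistence diagrams (cf.\ \cite{P}).

\begin{lem}\label{matching}
If $P^{\circ}\mid P'$ and $P^{\prime\circ}\mid P$, then the strings of $\Phi$, $\Phi'$ match.
\end{lem}

\begin{proof}
Fix a coset $\Lambda$ and put $\Lambda'=\Lambda+m/2$.
Take the strings of $\Phi$ in $\Lambda\cup-\Lambda$ positive and in $\Lambda$, and those of $\Phi'$ in $\Lambda'\cup-\Lambda'$ positive and in $\Lambda'$.
Let $h(x)$ (resp.\ $h^{\circ}(x)$) count these strings $I$ of $\Phi$ with $x\in I$ (resp.\ $x\in I^{\circ}$).
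Define $h'$, $h^{\prime\circ}$ likewise.
We claim that
\begin{equation}\label{erosion}
	h^{\circ}\le h', \quad h^{\prime\circ}\le h.
\end{equation}
If $\Lambda\ne-\Lambda$, this is the hypothesis.
Otherwise, after translating by an element $\omega$ with $2\omega=0$, we may assume that $\Lambda\subseteq\frac12\Z$.
The hypothesis then gives
\begin{equation}\label{folded}
	h^{\circ}(x)+h^{\circ}(-x)\le h'(x)+h'(-x),
\end{equation}
and the same with $\Phi$, $\Phi'$ interchanged.

For $x\ge0$ we have
\begin{equation}\label{floor}
	h(-x)=\Bigl\lfloor\tfrac12\min_{y\in[-x,x]}\bigl(h(y)+h(-y)\bigr)\Bigr\rfloor.
\end{equation}
Indeed, each string containing $-x$ contributes $2$ for every $y$.
So we need a $y$ at which the other strings contribute at most $1$ in total.
Among these strings, if any, let $[\alpha,\beta]$ have the least $\alpha$, and then the greatest $\beta$.
If $\alpha\ge1$, take $y\in\{0,\frac12\}$.
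If $\alpha<1$, take $y=1-\alpha$.
None of them contains $-y$.
One other than $[\alpha,\beta]$ which contained $y$ would properly contain $[-\beta,-\alpha]$, contrary to our choice.
This proves \eqref{floor}.
It holds equally for $h'$, $h^{\circ}$, $h^{\prime\circ}$, since the shortened strings are again positive and strongly in general position.
With \eqref{folded} it yields \eqref{erosion} at all points $-x\le0$.

Next suppose that $h^{\circ}(x)>h'(x)$ for some $x>0$, and put $r=h'(-x)$.
Then $h^{\circ}(-x)<r<h^{\circ}(x)$.
The strings of $\Phi$ containing $x-m/2$ form a chain $I_1\supseteq I_2\supseteq\cdots$, and $I_{r+1}\supseteq[x-m/2,x+m/2]$.
We have $m/2-x\in I_r$.
This is clear if $x\le m/2$, and otherwise follows from $h(m/2-x)\ge h^{\prime\circ}(m/2-x)\ge r$.
So $I_r$ meets $-I_{r+1}$, and hence contains it.
But then $h^{\circ}(-x)\ge r$, a contradiction.
By symmetry, \eqref{erosion} follows.

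By general position, the strings of $\Phi$ in $\Lambda$ are the maximal strings of the sets $S_r=\{x:h(x)\ge r\}$ $(r\ge1)$, and similarly for $\Phi'$.
Let $I$ be a long maximal string of $S_r$.
By \eqref{erosion}, $I^{\circ}$ lies in a maximal string $J$ of $S_r'$.
If $\max J>\max I+m/2$, then $\max I+1\in J^{\circ}\subseteq S_r$, which is absurd.
The same argument applies to the minima, so $I$ and $J$ are close.
Pair $I$ with $J$, and do likewise for the long maximal strings of $S_r'$.
The two rules agree when both strings are long, since $J^{\circ}\subseteq I$.
Two long maximal strings of the same set cannot share a partner, since their minima differ by more than $m$.
\end{proof}

We can now state our main result.

\begin{thm}\label{main}
Let $q$ not be a root of unity, and let $\Phi$, $\Phi'$ be tridiagonal systems over $\C$, of any shapes, as in \eqref{setup}.
The following are equivalent:
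\begin{enumerate}
\item $\Phi'$ is a $\rho$-descendent of $\Phi$.
\item $P^{\circ}$ divides $P'$, and $P^{\prime\circ}$ divides $P$.
\item The strings of $\Phi$, $\Phi'$ match.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i).
Then \eqref{dictionary} and \eqref{necessity} give $P^{\circ}\mid P'$, and by \eqref{mirror} they also give $P^{\prime\circ}\mid P$.
The implications (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) are \eqref{matching} and \eqref{sufficiency}.
\end{proof}

\begin{rem}
Let $\Phi$ be a Leonard system, with string $I=[\alpha,\beta]$.
Then $\deg P^{\circ}=d'$, so (ii) says that $\Phi'$ is the Leonard system with string $I^{\circ}$.
By \eqref{varphi}, the parameters $r_1,r_2$ of \cite{T09} are $aa^*q^{\alpha-1}$ and $aa^*q^{-\beta-1}$.
Hence $r_1'=r_1q^{\rho}$ and $r_2'=r_2q^{\rho}$, as in Case I of \cite[Theorem (6.9)]{T09}.
\end{rem}

\begin{rem}
For Leonard systems the form is unique up to a scalar \cite[Theorem (5.5)]{T09}.
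This does not extend.
If $d'=1$, then (B2) imposes only two linear conditions on a space of dimension $\dim E_{\rho}^*V+\dim E_{\rho+1}^*V$.
\end{rem}

\section{Remarks: the eigenvalue sequences and the Krawtchouk type}\label{sec: remarks}

One would like \eqref{setup} to be a consequence of the definition, as it is for Leonard systems.
This is so for full-rank forms with endpoint $0$, and a little more generally.

\begin{prop}
Let $\Phi$ have type $(a,a^*)$ and let $\Phi'$ be any tridiagonal system.
If a $0$-balanced form satisfies $(E_0^*V|E_0^{*\prime}V')\ne0$, then an affine transformation of $\Phi'$ has type $(a,a^*q^{-m/2})$.
\end{prop}

\begin{proof}
By the split decomposition \cite[Theorem 4.6]{ITT}, we may apply \eqref{three flags} to either operator of a tridiagonal system and either eigenspace flag of the other.
We identify $V$, $V'$ with their duals, so that the form gives maps $g:V\rightarrow V'$ and $f:V'\rightarrow V$.

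For the $\theta_j^{*\prime}$ we follow \cite[Proposition (4.6)]{T09}.
Since $E_0^*E_0V=E_0^*V$, we have $(E_0V|V')\ne0$, so $gE_0V=E_0'V'$.
Let $B=\sum_j\theta_j^*E_j^{*\prime}$.
Then $Bg=gA^*$, and hence $BE_0'V'\subseteq E_0'V'+E_1'V'$.
By the first paragraph of the proof of \eqref{three flags}, $B$ has degree one as a polynomial in $A^{*\prime}$.
So we may assume that $\theta_j^{*\prime}=\theta_j^*$.
By \cite[Theorem 11.1]{ITT}, $\theta_j'$ is then a linear combination of $1,q^j,q^{-j}$.

Let $v'$ span $E_0^{*\prime}V'$ and put $v=fv'$.
By \eqref{three flags} there is a projection $\pi$ of $V$ onto $\C[A]v$ which commutes with $A$ and preserves each $\sum_{i\le j}E_i^*V$.
For a polynomial $p$ of degree at most $d'$, we therefore have $\pi fp(A')v'=\hat p(A)v$ with $\deg\hat p\le\deg p$.
Let $\eta_j=\prod_{i<j}(\lambda-\theta_{d-i})$.
By (B2), the map $p\mapsto\hat p$ sends $\tau_j'$ to $c_j\tau_j$ and $\eta_j'$ to $c_j\eta_j$, for scalars $c_j$ with $c_0=1$.

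Expand $\eta_j$ in the $\tau_i$.
The coefficient of $\tau_0$ is $\eta_j(\theta_0)$, and that of $\tau_{j-1}$ is
\begin{equation*}
	\sum_{i<j}(\theta_i-\theta_{d-i})=(\theta_0-\theta_d)\vartheta_j, \quad \text{where} \quad \vartheta_j=\frac{(q^j-1)(q^{d-j+1}-1)}{(q-1)(q^d-1)}.
\end{equation*}
The same holds for $\Phi'$.
Hence $c_j\eta_j(\theta_0)=\eta_j'(\theta_0')$ and $c_j(\theta_0-\theta_d)\vartheta_j=c_{j-1}(\theta_0'-\theta_{d'}')\vartheta_j'$.
Eliminating the $c_j$, we get
\begin{equation*}
	\frac{\theta_0'-\theta_{d'-j+1}'}{(\theta_0'-\theta_{d'}')\vartheta_j'}=\frac{\theta_0-\theta_{d-j+1}}{(\theta_0-\theta_d)\vartheta_j}=\frac{(q-1)(a^2-q^{j-1})}{(q^j-1)(a^2-1)} \quad (1\le j\le d').
\end{equation*}
These equations determine the $\theta_j'$ up to an affine transformation.
The right side does not involve $d$, so the sequence \eqref{type} with diameter $d'$ is a solution.
\end{proof}

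\begin{rem}
In general \eqref{setup} is not necessary, even if $d-d'=2$ and the diameters are large.
Let $d$ be odd and let every string of $\Phi$ have one element.
Apply \eqref{short} with $m=1$ and $w=\pm\frac12$.
For each $i\in\{(d-1)/2,(d+1)/2\}$ we obtain a nonzero vector in
\begin{equation*}
	E_i^*V\cap\bigl(E_{(d-1)/2}V+E_{(d+1)/2}V\bigr).
\end{equation*}
Let $\Phi'$ be another such system, with diameter $d-2$ and unrelated values of $q,a,a^*$.
Regard these vectors as linear functionals on $V$ and $V'$.
Their products are $\rho$-balanced forms of rank one, and each of $\rho=0,1,2$ occurs.
\end{rem}

We end with the \emph{Krawtchouk type}, where $\theta_i=\theta_i^*=d-2i$.
For $x\in\C\setminus\{0,1\}$, let $M_n(x)$ be the space of polynomials of degree at most $n$.
It carries a Leonard system of this type whose flags $F_1,\dots,F_4$ are given by the order of vanishing at $1,x,0,\infty$.
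A tridiagonal system of Krawtchouk type is an irreducible module for the Onsager algebra.
It therefore has the form $\bigotimes_xM_{d_x}(x)$, where $A$ and $A^*$ act as sums over the factors and the integers $d_x\ge0$ are unique \cite{DR,ITkraw}.

\begin{thm}\label{Krawtchouk}
Let $\Phi$, $\Phi'$ have Krawtchouk type, and let $0\le\rho\le m=d-d'$.
Then $\Phi'$ is a $\rho$-descendent of $\Phi$ if and only if $|d_x-d_x'|\le m$ for every $x$.
\end{thm}

\begin{proof}
On $M_n(x)$, the substitution $\xi\mapsto x/\xi$ interchanges $F_1$ with $F_2$ and $F_3$ with $F_4$.
So, as in \eqref{dictionary}, the balanced forms are the nonzero vectors of $C(V\otimes V')$, where $C$ is now formed from the tensor product flags.
The Clebsch--Gordan decomposition respects these flags.
It splits $V\otimes V'$ into the spaces $N=\bigotimes_xM_{e_x}(x)$ with $e_x\in\{|d_x-d_x'|,|d_x-d_x'|+2,\dots,d_x+d_x'\}$.
Write $\sum e_x=m+2k$.
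Then $C(N)$ consists of the polynomials in $N$ which are homogeneous of degree $k+\rho$ and vanish to order $k$ at the two points $(\xi_x)=(1)$ and $(\xi_x)=(x)$.

Suppose that $e_y>m$ for some $y$, and set $\xi_y=1$ in such a polynomial.
The result vanishes to order $k$ at the points $(1)$ and $(x/y)$, which differ in every coordinate.
The flags at these points are opposite, and $2k>\sum_{x\ne y}e_x$, so the polynomial is zero.
This proves that the condition is necessary.

Conversely, take $e_x=|d_x-d_x'|\le m$.
Apply \eqref{short} to strings of these sizes, and let $q\rightarrow1$ with $a,a^*\ne\pm1$ and each $u=q^{\min I}$ fixed.
By \eqref{F}, the four flags tend to the tensor products of the flags of vanishing at $au,u/a,1/a^*,a^*$.
The cross-ratio of these points can be prescribed by the choice of $u$.
Having a nonzero intersection is a closed condition, so $C(N)\ne0$.
\end{proof}

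\end{document}
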